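\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{The number of higher-dimensional Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
Higher-dimensional Hadamard matrices are arrays of signs whose parallel layers are orthogonal in every coordinate direction. They were introduced by Shlichta \cite{shlichta} and are the subject of the monograph \cite{yang}. The two basic problems are to decide for which orders they exist, and to estimate $h_d(v)$, the number of $d$-dimensional Hadamard matrices of order $v$. Recent progress on the first can be found in \cite{krcadinac, bahmanian, bahmanian2}. As for the second, Ferber \textit{et al.} \cite{ferber} proved in the classical case $d=2$ that
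$$\log_2 h_2(v) \leq \frac{1-\varepsilon}{2}\, v^2$$
for some $\varepsilon>0$ and all large $v$, and conjectured that $\log_2 h_2(v)=O(v\log v)$. For $v=2$, the arrays are the Boolean functions satisfying the strict avalanche criterion, and Biss \cite{biss} showed that $\log_2 h_d(2)\sim 2^d$ as $d\to\infty$. For fixed $d\geq 3$ and growing $v$, not even the order of magnitude of $\log_2 h_d(v)$ appears to have been determined for any infinite sequence of even orders. The asymptotic formulas of de Launey and Levin \cite{levin} and Davis \cite{davis} for partial Hadamard matrices concern orthogonality in one direction only.

We show that in every dimension $d\geq 3$, Hadamard matrices are as numerous, on the logarithmic scale, as all arrays of signs. In Section 4 we prove that
\begin{equation}\label{first}
\log_2 h_d(v) = v^d-O\left(v^{d-\frac12}\right)
\end{equation}
for all sufficiently large multiples $v$ of 128. If $v$ is divisible by a large enough power of 2, and in particular if $v$ is a large power of 2, we also find the second term up to a logarithmic factor:
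\begin{equation}\label{second}
v^d-O\left(v^2\log^2 v\right) \leq \log_2 h_d(v) \leq v^d-\frac{d-2}{4}\,v(v-1)\log_2 v.
\end{equation}

The lower bounds are obtained by gluing together blocks that have the same signature, and counting the matches with the Cauchy--Schwarz inequality, a technique that Haugland \cite{haugland} used for bent functions. The difficulty here is that two blocks placed side by side create new pairs of parallel layers, one from each block, and the signatures of the separate blocks say nothing about these. In Section 3 we first reduce the offending pairs to those across a single cut, and then remove them with signatures attached to \textit{pairs} of blocks.

\section{Preliminaries}
Throughout, $d\geq 3$ is fixed, and implied constants depend only on $d$. An \textit{array} on a box $W_1\times\dots\times W_d$ is a function from the box to $\{1,-1\}$, and a random array is always uniformly distributed. For $x\in W_\ell$, the \textit{layer} $x$ in direction $\ell$ is the restriction of the array obtained by setting the $\ell$th coordinate equal to $x$. For two arrays $A$ and $B$ on the same box, let $G_\ell^{A,B}(x,x')$ be the inner product of the layer $x$ of $A$ and the layer $x'$ of $B$ in direction $\ell$, and write $G_\ell^A=G_\ell^{A,A}$. Thus a $d$-dimensional Hadamard matrix of order $v$ is an array $A$ on $V^d$, where $|V|=v$, such that $G_1^A,\dots,G_d^A$ are diagonal matrices.

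We need two consequences of convexity. The first is the counting lemma of \cite{haugland} in probabilistic form, and the second is the argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{kovari}. In both, $X$ is a finite set, and elements of $X$ are chosen uniformly and independently.

\begin{lemma}\label{two}
Let $Y\subseteq X$ have density $p$, and let $\sigma$ be a function on $Y$ with at most $s$ values. Then $A,B\in Y$ and $\sigma(A)=\sigma(B)$ with probability at least $p^2/s$.
\end{lemma}

\begin{proof}
If the fibres of $\sigma$ have densities $p_1,\dots,p_s$ in $X$, the probability is $\sum p_i^2\geq(\sum p_i)^2/s$.
\end{proof}

\begin{lemma}\label{eight}
Let $E\subseteq X\times X$ have density $\delta$. Then $(A_i,B_j)\in E$ for all $1\leq i,j\leq 4$ with probability at least $\delta^{16}$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator function of $E$. By Jensen's inequality, used twice, the probability is
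$$\mathbb{E}_{A_1,\dots,A_4}\Big(\mathbb{E}_B\prod_{i=1}^4 f(A_i,B)\Big)^4\geq\Big(\mathbb{E}_B\big(\mathbb{E}_A f(A,B)\big)^4\Big)^4\geq\delta^{16}.\qedhere$$
\end{proof}

Three published results will be used.

\begin{itemize}
\item Graham and Shparlinski \cite{graham}, removing the Extended Riemann Hypothesis from a theorem of de Launey and Gordon \cite{gordon}: for every $\varepsilon>0$ and every sufficiently large multiple $r$ of 4, there are at least $(\frac12-\varepsilon)r$ mutually orthogonal vectors in $\{1,-1\}^r$. We only need $r/3$ of them.
\item Edmonds \cite{edmonds}: a finite family of vectors in $\R^k$ contains $L$ disjoint bases if, for every subspace $S$, at least $L(k-\dim S)$ members of the family lie outside $S$.
\item Ferber \textit{et al.} \cite[Theorem 1.11]{ferber}: if $L$ is even and the family $a_1,\dots,a_t\in\R^k$ contains $L$ disjoint bases, then a sum $\sum\pm a_i$ with independent uniform signs vanishes with probability at most $\big(2^{-L}\binom{L}{L/2}\big)^k\leq L^{-k/2}$.
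\end{itemize}

\section{Gluing arrays}
Let $M$ be a nonempty finite set that is partitioned into at most $2^\gamma$ \textit{classes}, each of size at most $8|M|\,2^{-\gamma}$. Call an array on $M^d$ \textit{class-orthogonal} if in every direction, any two distinct layers whose indices are in the same class are orthogonal. Let $q$ be the probability that a random array on $M^d$ is class-orthogonal. Suppose that $c$ is an integer with
\begin{equation}\label{condition}
c\geq 4\qquad\text{and}\qquad (d-2)(c-4)\geq\gamma-2,
\end{equation}
and put $v=2^c|M|$. The aim of this section is to bound $h_d(v)$ from below in terms of $q$.

Give the classes distinct labels in $\{0,1\}^\gamma$. The \textit{digits} of an element $(b,\mu)$ of $\{0,1\}^n\times M$ are the $n$ bits of $b$, followed by the $\gamma$ bits of the label of the class of $\mu$, followed by infinitely many zeros. We begin on the box
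$$\Omega=W_1\times\dots\times W_d,\qquad W_\ell=\{0,1\}^{c_\ell}\times M,$$
where $c_1=c-1$, $c_2=c_3=c-2$ and $c_\ell=c$ for $\ell\geq4$. An array on $\Omega$ is \textit{almost Hadamard} if any two distinct parallel layers are orthogonal, except possibly for layers in direction 1 whose indices have different first digits.

\begin{lemma}\label{almost}
A random array on $\Omega$ is almost Hadamard with probability at least
$$q^{2^{dc-5}}\cdot 2^{-O(v^2\log^2 v)}.$$
\end{lemma}

\begin{proof}
We halve the box $T=d(c-2)$ times, in the directions $1,2,\dots,d,1,2,\dots$ in this order. For $0\leq t\leq T$, let $a_\ell(t)$ be the number of halvings in direction $\ell$ among the first $t$, and put
$$e_1(t)=t-a_1(t)+1,\qquad e_\ell(t)=t-a_\ell(t)\quad(\ell\geq2).$$
Let $W_\ell(t)$ consist of the elements of $W_\ell$ whose first $a_\ell(t)$ digits are zero, and let $\Omega_t=\prod_\ell W_\ell(t)$. Call an array on $\Omega_t$ \textit{$t$-good} if for every $\ell$, any two distinct layers in direction $\ell$ whose indices agree in the first $e_\ell(t)$ digits are orthogonal. Let $p_t$ be the probability that a random array on $\Omega_t$ is $t$-good. The 0-good arrays are exactly the almost Hadamard ones.

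Fix $t<T$ and write $t=\rho d+j-1$ with $1\leq j\leq d$, so that the next halving is in direction $j$ and $a_j(t)=\rho<c-2$. The value of digit $\rho+1$ of the $j$th coordinate divides $\Omega_t$ into $\Omega_{t+1}$ and a second copy of $\Omega_{t+1}$. The definition of $e_j$ gives
\begin{equation}\label{separated}
e_j(t+1)=e_j(t)\geq\rho+1,
\end{equation}
whereas $e_\ell(t+1)=e_\ell(t)+1$ for $\ell\neq j$. For $\ell\neq j$, let $\lambda_\ell(x)$ denote digit $e_\ell(t)+1$ of $x\in W_\ell(t)$. The \textit{signature} of an array $A$ on $\Omega_{t+1}$ is the list of the numbers $G_\ell^A(x,x')$, where $\ell\neq j$ and where $x,x'$ agree in the first $e_\ell(t)$ digits while $\lambda_\ell(x)\neq\lambda_\ell(x')$.

Let $A$ and $B$ be $(t+1)$-good arrays with the same signature. Form an array $C$ on $\Omega_t$ by placing $A$ on the first half, and
$$(-1)^{\sum_{\ell\neq j}\lambda_\ell(x_\ell)}B(x_1,\dots,x_d)$$
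on the second. We claim that $C$ is $t$-good. In direction $j$, two indices that agree in the first $e_j(t)$ digits belong to the same half by \eqref{separated}. The signs do not affect the inner product of the corresponding layers, which therefore vanishes. In a direction $\ell\neq j$,
$$G_\ell^C(x,x')=G_\ell^A(x,x')+(-1)^{\lambda_\ell(x)+\lambda_\ell(x')}G_\ell^B(x,x').$$
Let $x\neq x'$ agree in the first $e_\ell(t)$ digits. If $\lambda_\ell(x)=\lambda_\ell(x')$, both terms vanish. Otherwise they cancel, since the signatures are equal. This proves the claim.

We next count the signatures. Direction $\ell$ contributes nothing if $e_\ell(t)\geq c_\ell+\gamma$. Otherwise there are at most $v2^{-a_\ell(t)}$ choices of $x$, and for each of them at most
$$2^{c_\ell+\gamma-e_\ell(t)}\cdot 8|M|\,2^{-\gamma}\leq 8v\,2^{-e_\ell(t)}$$
choices of $x'$. As $a_\ell(t)+e_\ell(t)\geq t$, a signature has at most $8dv^22^{-t}$ entries. Each entry is an integer of absolute value at most $v^{d-1}$, and so takes at most $v^d$ values. The map $(A,B)\mapsto C$ is a bijection from all pairs of arrays on $\Omega_{t+1}$ to all arrays on $\Omega_t$. Hence Lemma~\ref{two} gives
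$$p_t\geq p_{t+1}^2\cdot v^{-8d^2v^22^{-t}}.$$
Raising this to the power $2^t$ and chaining the inequalities, we obtain
\begin{equation}\label{chain}
p_0\geq p_T^{2^T}\cdot v^{-8d^2v^2T}.
\end{equation}

It remains to estimate $p_T$. By \eqref{condition}, $(d-2)(c-2)\geq\gamma+2(d-3)$. Since $t-a_\ell(t)=(d-1)(c-2)$ at $t=T$, it follows that $e_\ell(T)\geq c_\ell+\gamma$ for every $\ell$. So the only pairs of indices that matter for $T$-goodness are pairs $(b,\mu)$, $(b,\mu')$ with $\mu$ and $\mu'$ in the same class. The box $\Omega_T$ is a disjoint union of $2^{dc-5-T}$ copies of $M^d$, and an array that is class-orthogonal on every copy is $T$-good. Thus $p_T^{2^T}\geq q^{2^{dc-5}}$. The lemma follows from \eqref{chain}, because $T\leq d\log_2v$.
\end{proof}

A halving in direction $j$ is of no help with the pairs of layers in direction $j$ that it separates, and so the exceptional pairs in Lemma~\ref{almost} call for a different construction. Let $U_1\times\dots\times U_d$ be any box with sides of size at most $v$, and let $\beta:U_1\to\{0,1\}$. A pair $(A,B)$ of arrays on this box is \textit{admissible} if
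\begin{itemize}
\item[(a)] $G_\ell^A+G_\ell^B$ is diagonal for every $\ell\geq2$, and
\item[(b)] $G_1^A(x,x')=G_1^B(x,x')=0$ whenever $x\neq x'$ and $\beta(x)=\beta(x')$.
\end{itemize}
It is \textit{strongly admissible} if, in addition,
\begin{itemize}
\item[(c)] $G_1^{A,B}=0$.
\end{itemize}
The \textit{doubled box} is obtained by replacing $U_\ell$ with $\{0,1\}\times U_\ell$ for $\ell=1,2,3$.

\begin{lemma}\label{doubling}
Suppose that a random pair of arrays is admissible with probability at least $p$. Then with probability at least $p^{16}\cdot2^{-O(v^2\log v)}$, any two distinct parallel layers of a random array on the doubled box are orthogonal, except possibly for layers $(0,x)$ and $(1,x')$ in direction 1 with $\beta(x)=\beta(x')$. If ``admissible'' is replaced by ``strongly admissible'', the same holds without exceptions.
\end{lemma}

\begin{proof}
For an array $A$, let $\widetilde A(x_1,\dots,x_d)=(-1)^{\beta(x_1)}A(x_1,\dots,x_d)$. The signature of a pair $(A,B)$ consists of the matrices $G_\ell^A$ and $G_\ell^B$ for $1\leq\ell\leq d$, together with
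$$S_1=G_1^{A,B},\qquad S_2=G_2^{\widetilde A,B}=G_2^{A,\widetilde B},\qquad S_3=G_3^{A,B}.$$
There are at most $s=v^{d(2d+3)v^2}$ signatures. We can therefore fix an admissible (or strongly admissible) pair $(A,B)$ whose signature is shared by a proportion at least $p/s$ of all pairs.

Choose eight independent random arrays $C_{ijk}$, where $i,j,k\in\{0,1\}$, and call $C_{ijk}$ even or odd according to the parity of $i+j+k$. By Lemma~\ref{eight}, with probability at least $(p/s)^{16}$, each of the 16 pairs formed by an even array followed by an odd array has the same signature as $(A,B)$. Define $H$ on the doubled box by
$$H\big((i,x),(j,y),(k,z),x_4,\dots,x_d\big)=(-1)^{ij+ik+j\beta(x)}\,C_{ijk}(x,y,z,x_4,\dots,x_d),$$
as displayed in Table~\ref{blocks}. Then $H$ is a uniformly random array, and it suffices to check that it has the required property whenever the 16 signatures match.

\begin{table}
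\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}\hline
$(j,k)$ & $(0,0)$ & $(0,1)$ & $(1,0)$ & $(1,1)$ \\ \hline
$i=0$ & $C_{000}$ & $C_{001}$ & $\widetilde C_{010}$ & $\widetilde C_{011}$ \\ \hline
$i=1$ & $C_{100}$ & $-C_{101}$ & $-\widetilde C_{110}$ & $\widetilde C_{111}$ \\ \hline
\end{tabular}
\caption{The eight blocks of the array $H$.}
\label{blocks}
\end{table}

In a direction $\ell\geq4$ we have $G_\ell^H=4(G_\ell^A+G_\ell^B)$, which is diagonal by (a).

In direction 2, distinct layers $(j,y)$ and $(j,y')$ meet two even and two odd blocks. Their inner product is $2(G_2^A+G_2^B)(y,y')=0$. The inner product of the layers $(0,y)$ and $(1,y')$ is
$$\sum_{i,k}(-1)^i\,G_2^{C_{i0k},\widetilde C_{i1k}}(y,y')=S_2(y,y')+S_2(y',y)-S_2(y',y)-S_2(y,y')=0,$$
with the terms listed in the order $(i,k)=(0,0),(0,1),(1,0),(1,1)$. Direction 3 is the same, with $S_3$ in place of $S_2$: the layers $(0,z)$ and $(1,z')$ have inner product $\sum_{i,j}(-1)^iG_3^{C_{ij0},C_{ij1}}(z,z')=0$.

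In direction 1, the inner product of distinct layers $(i,x)$ and $(i',x')$ is
$$\sum_{j,k}(-1)^{(i+i')(j+k)+j(\beta(x)+\beta(x'))}\,G_1^{C_{ijk},C_{i'jk}}(x,x').$$
As the signatures match, the last factor depends on $(j,k)$ only through the parity of $j+k$. If $\beta(x)\neq\beta(x')$, the terms $(j,k)$ and $(1-j,1-k)$ therefore cancel. If $\beta(x)=\beta(x')$ and $i=i'$, every term vanishes by (b). The remaining pairs are the exceptional ones. For them, each term is $\pm S_1(x,x')$ or $\pm S_1(x',x)$, and vanishes if (c) holds.
\end{proof}

Two applications of Lemma~\ref{doubling} complete the reduction. The first produces condition (c) for the second.

\begin{lemma}\label{reduction}
Under the assumptions of this section,
$$h_d(v)\geq 2^{v^d}\cdot q^{2^{dc+4}}\cdot2^{-O(v^2\log^2v)}.$$
\end{lemma}

\begin{proof}
Let $p_0$ be the probability that a random array on $\Omega$ is almost Hadamard. Any two almost Hadamard arrays form an admissible pair, with $\beta$ equal to the first digit. By Lemma~\ref{doubling}, a random array $F$ on the doubled box has the following property with probability at least $p_1=p_0^{32}\cdot2^{-O(v^2\log v)}$: two distinct parallel layers can fail to be orthogonal only if they lie in direction 1, and their indices have different first digits and equal second digits. Here the first digit is the one created by the doubling, and the second is the former first digit.

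Cut $F$ into two arrays $A$ and $B$ according to the second digit of its first coordinate, and delete that digit. If $F$ has the property above, then $(A,B)$ is strongly admissible, with $\beta$ again equal to the first digit. Indeed, (a) holds because $G_\ell^A+G_\ell^B=G_\ell^F$ for $\ell\geq2$. Condition (b) concerns layers of $F$ with equal first digits, and (c) concerns layers of $F$ with different second digits.

The pair $(A,B)$ is uniformly random, and its box has sides $\frac v2,\frac v2,\frac v2,v,\dots,v$. By Lemma~\ref{doubling} again, a random array with all sides equal to $v$ is a Hadamard matrix with probability at least
$$p_1^{16}\cdot2^{-O(v^2\log v)}=p_0^{512}\cdot2^{-O(v^2\log v)}.$$
Now apply Lemma~\ref{almost}.
\end{proof}

\section{Bounds on $h_d(v)$}
The upper bound uses a single direction, and follows the row-by-row method of \cite{ferber}.

\begin{lemma}\label{upper}
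For every even $v$,
$$\log_2h_d(v)\leq v^d-\frac{d-2}{4}\,v(v-1)\log_2v.$$
\end{lemma}

\begin{proof}
Put $t=v^{d-1}$ and $L=v^{d-2}$, and reveal the layers of a random array in direction 1 one at a time. Suppose that the first $k$ of them are orthogonal, where $1\leq k<v$. They are the rows of a $k\times t$ matrix whose columns $a_1,\dots,a_t\in\{1,-1\}^k$ satisfy $\sum a_ia_i^{\mathsf T}=tI$. If $\Pi$ is the orthogonal projection onto a subspace $S$ of $\R^k$, then
$$k\cdot|\{i:a_i\in S\}|\leq\sum_i\|\Pi a_i\|^2=t\dim S.$$
So at least $\frac tk(k-\dim S)\geq L(k-\dim S)$ columns lie outside $S$, and the columns contain $L$ disjoint bases by Edmonds' theorem. By the inequality of Ferber \textit{et al.}, the next layer is orthogonal to the first $k$ with probability at most $L^{-k/2}$. The product of these bounds is $L^{-v(v-1)/4}$.
\end{proof}

\begin{theorem}\label{divisible}
Let $d\geq3$, and let $v=2^cm$ with integers $c\geq4$ and $1\leq m\leq2^{(d-2)(c-4)+2}$. Then \eqref{second} holds.
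\end{theorem}

\begin{proof}
Let $M$ be a set of size $m$, let every class be a singleton, and put $\gamma=\lceil\log_2m\rceil$. The assumptions of Section 3 are satisfied and $q=1$. Lemma~\ref{reduction} gives the lower bound, and Lemma~\ref{upper} the upper bound.
\end{proof}

For a general multiple of 128, we apply Theorem~\ref{divisible} to a box that fills almost all of $M^d$, and use one fixed array on the remainder. That array is a product of two-dimensional factors, as in Yang's product construction (see \cite{yang}).

\begin{lemma}\label{filling}
Let $a$ be sufficiently large, and let $M$ be the disjoint union of sets $U$ and $R$, where $|U|=2^am$ with $1\leq m\leq2^a$, and $|R|$ is a multiple of 4 with $3\cdot2^a\leq|R|<4\cdot2^a$. Partition $M$ into the class $U$ and four subsets of $R$ of size at most $2^a$. Then there is an array $F$ on $M^d$ such that, on each box $Z_1\times\dots\times Z_d$ with $Z_\ell\in\{U,R\}$, any two distinct parallel layers whose indices are in the same class are orthogonal.
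\end{lemma}

\begin{proof}
Define maps $\xi,\eta:M\to\F_2^a$ as follows. Identify $U$ with $\F_2^a\times Y$, where $Y\subseteq\F_2^a$ has size $m$, and let $\xi$ and $\eta$ be the two projections. On $R$, let $\eta=0$ and let $\xi$ be injective on each class.

For $s\in\F_2^a$ and $x\in U$, put $N(s,x)=(-1)^{\langle s,\xi(x)\rangle}$. On $R$, let the $2^a$ functions $N(s,\cdot)$ be mutually orthogonal vectors of signs. These exist by the theorem of Graham and Shparlinski. Thus
\begin{equation}\label{rows}
\sum_{x\in Z}N(s,x)N(s',x)=0\qquad\text{for }s\neq s'\text{ and }Z\in\{U,R\}.
\end{equation}
With subscripts taken modulo $d$, define
$$K(x,y)=N(\xi(x),y)\,N(\eta(y),x),\qquad F(x_1,\dots,x_d)=\prod_{\ell=1}^dK(x_\ell,x_{\ell+1}).$$
Let $x\neq x'$ be elements of $Z_\ell$ in the same class. In the product of the two corresponding layers, every factor that does not involve the $\ell$th coordinate is squared. Since $d\geq3$, their inner product on $Z_1\times\dots\times Z_d$ is therefore a multiple of $PQ$, where
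$$P=\sum_{y\in Z_{\ell+1}}K(x,y)K(x',y),\qquad Q=\sum_{z\in Z_{\ell-1}}K(z,x)K(z,x').$$

Suppose first that $\xi(x)\neq\xi(x')$. If $Z_{\ell+1}=R$, then $\eta(y)$ is constant and $P=0$ by \eqref{rows}. If $Z_{\ell+1}=U$, the terms of $P$ with any given value of $\eta(y)$ sum to $\pm\sum_{s\in\F_2^a}(-1)^{\langle\xi(x)+\xi(x'),s\rangle}=0$.

Suppose instead that $\xi(x)=\xi(x')$. Then $x$ and $x'$ lie in $U$, so $\eta(x)\neq\eta(x')$ and $N(\cdot,x)=N(\cdot,x')$. Hence $Q=\sum_zN(\eta(x),z)N(\eta(x'),z)=0$ by \eqref{rows}.
\end{proof}

\begin{theorem}\label{main}
Let $d\geq3$. For all sufficiently large $v$ divisible by 128,
$$\log_2h_d(v)=v^d-O\left(v^{d-\frac12}\right).$$
\end{theorem}

\begin{proof}
Only the lower bound needs a proof. Write $v=2^5w$, so that 4 divides $w$. Choose $a$ with $2\sqrt w\leq2^a<4\sqrt w$, and put
$$m=\lfloor w/2^a\rfloor-3,\qquad u=2^am,\qquad r=w-u.$$
For large $v$ we have $1\leq m\leq2^{a-2}$, and $r$ is a multiple of 4 with $3\cdot2^a\leq r<4\cdot2^a$. Take $M=U\cup R$ with $|U|=u$ and $|R|=r$, with the five classes and the array $F$ of Lemma~\ref{filling}.

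Consider an array on $M^d$ that is a Hadamard matrix on $U^d$ and agrees with $F$ elsewhere. It is class-orthogonal, because the inner product of two distinct layers with indices in the same class is a sum of $2^{d-1}$ inner products taken on boxes $Z_1\times\dots\times Z_d$, all of which vanish. Consequently $q\geq h_d(u)\,2^{-w^d}$. Theorem~\ref{divisible} applies to $u=2^am$, as $m\leq2^{a-2}$, and so
$$-\log_2q\leq w^d-u^d+O\left(u^2\log^2u\right)\leq drw^{d-1}+O\left(w^2\log^2w\right)=O\left(v^{d-\frac12}\right).$$
The assumptions of Section 3 hold with $\gamma=3$ and $c=5$. The exponent $2^{dc+4}$ in Lemma~\ref{reduction} is then a constant, and that lemma gives \eqref{first}.
\end{proof}

\begin{remark}
Permuting the directions, and permuting or negating parallel layers, yields at most $d!\,(2^vv!)^d=2^{O(v\log v)}$ arrays from a given one. Both \eqref{first} and \eqref{second} therefore also hold for the number of inequivalent Hadamard matrices. Two questions are left open. The lower bounds do not cover even orders that are not divisible by 128, apart from the finitely many in Theorem~\ref{divisible}; in particular they say nothing about $v\equiv2\pmod4$. Also, the two error terms in \eqref{second} differ by a factor of order $\log v$. We expect the upper bound to have the correct order, since the extra factor in the lower bound comes from imposing about $v^2$ equations at each of the $O(\log v)$ levels of Lemma~\ref{almost}.
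\end{remark}

\begin{thebibliography}{99}

\bibitem{bahmanian} A. Bahmanian and S. Suda, Hadamard hypercubes, arXiv:2605.16722 (2026).

\bibitem{bahmanian2} A. Bahmanian and S. Suda, A Hadamard cube of order 22, arXiv:2610.01065 (2026).

\bibitem{biss} D. K. Biss, A lower bound on the number of functions satisfying the strict avalanche criterion, \textit{Discrete Math.} 185 (1998), 29--39.

\bibitem{davis} D. Davis, Counting partial Hadamard matrices in the cubic regime, arXiv:2603.30013 (2026).

\bibitem{gordon} W. de Launey and D. M. Gordon, A comment on the Hadamard conjecture, \textit{J. Combin. Theory Ser. A} 95 (2001), 180--184.

\bibitem{levin} W. de Launey and D. A. Levin, A Fourier-analytic approach to counting partial Hadamard matrices, \textit{Cryptogr. Commun.} 2 (2010), 307--334.

\bibitem{edmonds} J. Edmonds, Lehman's switching game and a theorem of Tutte and Nash-Williams, \textit{J. Res. Nat. Bur. Standards} 69B (1965), 73--77.

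\bibitem{ferber} A. Ferber, V. Jain and Y. Zhao, On the number of Hadamard matrices via anti-concentration, \textit{Combin. Probab. Comput.} 31 (2022), 455--477; arXiv:1808.07222.

\bibitem{graham} S. W. Graham and I. E. Shparlinski, On RSA moduli with almost half of the bits prescribed, \textit{Discrete Appl. Math.} 156 (2008), 3150--3154.

\bibitem{haugland} J. K. Haugland, A lower bound on the number of bent squares, arXiv preprint (2025).

\bibitem{kovari} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, \textit{Colloq. Math.} 3 (1954), 50--57.

\bibitem{krcadinac} V. Kr\v{c}adinac, M. O. Pav\v{c}evi\'c and K. Tabak, Three-dimensional Hadamard matrices of Paley type, \textit{Finite Fields Appl.} 92 (2023), 102306; arXiv:2305.12415.

\bibitem{shlichta} P. J. Shlichta, Higher dimensional Hadamard matrices, \textit{IEEE Trans. Inform. Theory} 25 (1979), 566--572.

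\bibitem{yang} Y. X. Yang, X. X. Niu and C. Q. Xu, \textit{Theory and Applications of Higher-Dimensional Hadamard Matrices}, 2nd ed., Chapman and Hall/CRC, 2010.

\end{thebibliography}

\end{document}
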